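\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\begin{document}
\title{A Burnside Theorem for Hopf Algebras and Semisimplicity in Square-Free Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study the classification by dimension of finite-dimensional Hopf algebras $H$ over an algebraically closed field $k$ of characteristic $0$, without assuming semisimplicity. Our first result is an analogue of Burnside's normal complement theorem. Let $p$ be an odd prime dividing $\dim H$ exactly once, and let $g$ be a grouplike element of order $p$ whose powers are separated by the characters of $H$. Then either $g$ is central, or $H^*$ has a central grouplike element of order $p$ which is non-trivial on $g$. From this we deduce that a Hopf algebra of square-free dimension, with any number of prime factors, is semisimple if its simple modules and simple comodules are isomorphic to their double duals.

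Etingof and Gelaki \cite{eg} proved that a semisimple Hopf algebra of dimension $pq$ is a group algebra or the dual of one. Andruskiewitsch asked whether every Hopf algebra of square-free dimension is semisimple \cite[Question 6.5]{a}. The answer is known to be positive in dimensions $p$ \cite{z}, $2p$ \cite{n} and $pq$ \cite{zly}, for pointed Hopf algebras \cite{an}, and for quasitriangular ones \cite{byz}.

We do not settle the question in full. Our hypothesis holds whenever the square of the antipode is inner on both $H$ and $H^*$, and our result also covers every Hopf algebra whose coradical is a Hopf subalgebra. But simple modules which differ from their double duals do exist \cite{aagtv}, and we cannot exclude them in square-free dimension.

The proof uses the rotation operators behind the higher Frobenius--Schur indicators \cite{ksz,ns}. Kashina, Sommerh\"auser and Zhu reduced their traces modulo a prime to obtain Cauchy's theorem. We apply these operators to $p$-adic idempotents, modelled on Brauer's principal block, and obtain equalities instead of congruences. The last step is an estimate for algebraic integers of the kind used by Burnside.

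Throughout, $G(H)$ is the group of grouplike elements, $S$ is the antipode and $\sigma=S^2$. Comodules are finite-dimensional right comodules, with coaction $\delta(x)=x_0\ot x_1$. For $h\in G(H)$ we write $hV$ and $Vh$ for the tensor products of $V$ with the corresponding $1$-dimensional comodule. We fix embeddings of $\overline\Q$ in $k$, in $\mathbb C$, and in $\overline\Q_\ell$ for each prime $\ell$. Standard facts about projective objects can be found in \cite[Chapter 6]{egno}. We will also need the following results.

\begin{Theorem}\label{known}
Let $H$ be a finite-dimensional Hopf algebra over $k$.
\begin{enumerate}
\item {\rm\cite{nz}} $H$ is free over $kG$ for every subgroup $G\subset G(H)$.
\item {\rm\cite{r}} Let $a\in G(H)$ and $\alpha\in G(H^*)$ be the distinguished grouplike elements, suitably normalized. Then $S^4(h)=a\,\alpha^{-1}(h_1)h_2\alpha(h_3)\,a^{-1}$. In particular $S$ has finite order.
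\item {\rm\cite{lr}} $H$ is semisimple if and only if $H^*$ is, if and only if $S^2=\mathrm{id}$.
\item {\rm\cite[Lemma 3.2]{byz}} If $H$ is not semisimple and $S^4=\mathrm{id}$, then $4$ divides $\dim H$.
\end{enumerate}
\end{Theorem}

Let $p$ be an odd prime and $\zeta$ a primitive $p$-th root of unity, and put $\pi=1-\zeta$. Write $\sigma=\sigma_p\sigma'$, where both factors are powers of $\sigma$, the order of $\sigma_p$ is a power of $p$, and the order $N$ of $\sigma'$ is prime to $p$. Since $\sigma_p$ is a power of $S^4$, we have
\begin{equation}\label{sp}
\sigma_p(h)=b\,\beta^{-1}(h_1)h_2\beta(h_3)\,b^{-1},
\end{equation}
where $b$ and $\beta$ are powers of $a$ and $\alpha$ of $p$-power order. For $g\in G(H)$ of order $p$ we consider the following condition.
\begin{itemize}
\item[$(*)$] If $V$ is a simple comodule and $g^iV\cong Vg^j$ for some $i\ne j$ in $\F_p$, then $p$ divides $\dim V$.
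\end{itemize}

\begin{Lemma}\label{star}
If the characters of $H$-modules separate the powers of $g$, then $(*)$ holds. In any case, a simple comodule $V$ with $g^iV\cong V$ and $g^i\ne1$ has dimension divisible by $p$.
\end{Lemma}

\begin{proof}
An isomorphism $g^iV\to Vg^j$ is a linear bijection $u$ of $V$ with $\delta(ux)=u(x_0)\ot g^ix_1g^{-j}$. By Schur's lemma we may assume $u^p=1$. For an $H$-module $U$, the invertible operator $x\ot y\mapsto x_0\ot x_1y$ on $V\ot U$ conjugates $u\ot g^j$ to $u\ot g^i$. If $\Tr_U(g^i)\ne\Tr_U(g^j)$, it follows that $\Tr u=0$, so $p$ divides $\dim V$. For the second statement take $j=0$ and $U=H$.
\end{proof}

In Lemmas \ref{idem}--\ref{arith} we assume that $\dim H=pm$ with $p\nmid m$, and that $g\in G(H)$ has order $p$ and satisfies $(*)$. The element $a$ is fixed by all automorphisms of $H$, so it is central in $G(H)$. Since $p^2\nmid|G(H)|$ and $p^2\nmid|G(H^*)|$, there are $r,s\in\F_p$ with
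$$b=g^r,\qquad \beta(g)=\zeta^s.$$

Let $\D$ be the category of comodules $X$ equipped with a linear operator $t$ such that $t^p=1$ and $\delta(tx)=t(x_0)\ot gx_1g^{-1}$. On tensor products $t$ acts diagonally. This is the category of modules over a Hopf algebra $H^*\rtimes C_p$ of dimension $p^2m$. Let $\Lambda$ be its Grothendieck ring and $K$ the Grothendieck group of its projective objects. A basis of $K$ is given by the injective hulls $I(V)$ of the simple objects $V$. The group $K$ is a $\Lambda$-bimodule and a ring without unit, and its elements multiply through their images in $\Lambda$. The element $R=\sum_V\dim V\cdot I(V)$ satisfies $XR=RX=\dim X\cdot R$ and $\dim R=p^2m$.

For $i,w\in\F_p$, let $E_{i,w}\in\D$ be the $1$-dimensional comodule attached to $g^i$, with $t=\zeta^w$. These objects form a group $\Gamma\cong\F_p^2$. The operator $t^i$ gives an isomorphism $E_{i,w}\ot X\cong X\ot E_{i,w}$, so $\Gamma$ acts centrally on $\Lambda$ and $K$. For a character $\chi$ of $\Gamma$ put $e_\chi=p^{-2}\sum_{E\in\Gamma}\chi(E)^{-1}E$. For projective $X$ put
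$$X[i,w]=\dim\Hom_\D(E_{i,w},X),$$
and extend this linearly to $K$. Twisting by $\sigma'$ permutes the basis of $K$, and we denote by $K'\subset K$ the subgroup of invariant elements.

\begin{Lemma}\label{idem}
There is an idempotent $\varepsilon\in K'\ot\Z_p$ such that $\dim\varepsilon=1$, $e_1\varepsilon=R/p^2m$, and $X\varepsilon=\varepsilon X\in\Z_p[\Gamma]\varepsilon$ for all $X\in\Lambda$.
\end{Lemma}

\begin{proof}
We first show that for simple $V\in\D$ the order of the stabilizer $\Gamma_V$ divides $\dim V$. By Clifford theory, the comodule underlying $V$ is either simple or a sum of $p$ distinct simple comodules $g^jUg^{-j}$. In the first case $E_{0,1}\notin\Gamma_V$, by Schur's lemma. Hence $\Gamma_V$ is trivial or is generated by some $E_{i,w}$ with $i\ne0$, and Lemma \ref{star} applies. In the second case $\dim V=p\dim U$. If moreover $\Gamma_V=\Gamma$, then $g^{1-j}U\cong Ug^{-j}$ for some $j$, so $p$ divides $\dim U$ by $(*)$.

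It follows that $R=p^2e_1M$ for some $M\in K$, and then $\dim M=m$. Let $\varepsilon$ be the limit of $(M/m)^{j!}$ in $K_p=K\ot\Z_p$. It is an idempotent of dimension $1$, and $e_1\varepsilon=R/p^2m$ because the right hand side is an idempotent.

The $\Z_p[\Gamma]$-module $K_p\varepsilon$ is a direct summand of the permutation module $K_p$, so its coinvariants are torsion free. They have rank $1$, since $K_pe_1\varepsilon$ consists of multiples of $R$. Therefore the dimension map identifies them with $\Z_p$, and they are generated by $\varepsilon$. By Nakayama's lemma $K_p\varepsilon=\Z_p[\Gamma]\varepsilon$, and in the same way $\varepsilon K_p=\Z_p[\Gamma]\varepsilon$. Hence $X\varepsilon=\varepsilon X\varepsilon=\varepsilon X$ lies in $\Z_p[\Gamma]\varepsilon$.

Finally, the twist $\varepsilon'$ of $\varepsilon$ by $\sigma'$ has the same properties. The product $\varepsilon\varepsilon'$ is a non-zero idempotent in each of the local rings $\Z_p[\Gamma]\varepsilon$ and $\Z_p[\Gamma]\varepsilon'$. Thus $\varepsilon=\varepsilon\varepsilon'=\varepsilon'$.
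\end{proof}

Let $\chi_{j,l}$ be the character $E_{i,w}\mapsto\zeta^{jw+li}$ of $\Gamma$. For any character $\chi$ put
$$F(\chi)=\sum_{i,w}\chi(E_{i,w})\,\varepsilon[i,w]=p^2\,(e_\chi\varepsilon)[0,0].$$
We have $F(1)=1/m$, so $F(\chi)$ is a unit of $\Z_p[\zeta]$ congruent to $1/m$ modulo $\pi$. Let $V^\vee$ be the dual of $V$ for which $\Hom(V,X)=\Hom({\bf 1},V^\vee\ot X)$. Put $\Omega=\bigoplus_VV^\vee\ot I(V)$, an object of dimension $p^2m$.

\begin{Lemma}\label{chars}
\begin{enumerate}
\item The coefficients of $P_\chi=p^2F(\chi)^{-1}e_\chi\varepsilon$ are algebraic integers. The number $1/mF(\chi)$ is algebraic, and all its conjugates have absolute value at most $1$.
\item For $\chi=\chi_{j,0}$ we have $P_\chi=\sum_V\Tr(t^j|V^\vee)\,I(V)$ and $p^2/F(\chi)=\Tr(t^j|\Omega)$.
\item If $|mF(\chi_{1,0})|=1$, then $g$ is central.
\item If $|mF(\chi_{0,1})|=1$, then $H^*$ has a central grouplike element $\gamma$ of order $p$ with $\gamma(g)\ne1$.
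\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{idem} there is a ring homomorphism $y:\Lambda\to\Z_p[\zeta]$ with $Xe_\chi\varepsilon=y(X)e_\chi\varepsilon$. For $X\in\D$, the number $y(X)$ is an eigenvalue of a non-negative integer matrix which has a positive eigenvector with eigenvalue $\dim X$. So $y(X)$ is an algebraic integer whose conjugates are bounded by $\dim X$. Since $P_\chi[0,0]=1$, the coefficient of $I(V)$ in $P_\chi$ is $(V^\vee P_\chi)[0,0]=y(V^\vee)$. Applying $y$ to $P_\chi$ gives
\begin{equation}\label{codeg}
p^2/F(\chi)=\sum_Vy(V^\vee)\,y(I(V))=y(\Omega).
\end{equation}
This proves (1).

The map $X\mapsto\Tr(t^j|X)$ is a ring homomorphism. It restricts to $\chi_{j,0}$ on $\Gamma$, and it takes the value $1$ on $\varepsilon$ because it is congruent to the dimension modulo $\pi$. So it coincides with $y$ for $\chi=\chi_{j,0}$, which proves (2).

Suppose $|mF(\chi)|=1$. By (\ref{codeg}), $|y(V)|=\dim V$ and $|y(I(V))|=\dim I(V)$ for every simple $V$. If $\chi=\chi_{1,0}$, this says that $t$ is a scalar on each $I(V)$. Then $g$ commutes with the matrix coefficients of the comodules $I(V)$, and these span $H$. This proves (3).

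Now let $\chi=\chi_{0,1}$, and put $\omega(V)=y(V)/\dim V$. By the equality case of the triangle inequality, $\omega$ takes the value $\omega(V)$ on all composition factors of $I(V)$, and the value $\omega(V)\omega(V')$ on all composition factors of $V\ot V'$. Since $\omega(E_{0,1})=1$, we get a well defined function on simple comodules by setting $\omega(U)=\omega(V)$ whenever $U\subset V$, and it has the same two properties. Thus $H=\bigoplus_\lambda H_\lambda$ as a coalgebra, where $\lambda$ runs over a finite group of roots of unity, $H_\lambda H_\mu\subset H_{\lambda\mu}$ and $g\in H_\zeta$. The functional equal to $\lambda$ times the counit on $H_\lambda$ is a central grouplike element of $H^*$, and we take $\gamma$ to be its $p$-part.
\end{proof}

We now introduce the rotation operators. An {\em enhanced object} is a projective $X\in\D$ with a linear operator $\varphi$ such that $\varphi^N=1$, $\varphi t=t\varphi$ and $\delta\varphi=(\varphi\ot\sigma')\delta$. By Clifford theory for a cyclic group, the indecomposable enhanced objects lift the $\sigma'$-orbit sums, which form a basis of $K'$. Each lift is unique up to multiplying $\varphi$ by an $N$-th root of unity.

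For an enhanced object $X$ and $d\ge1$ put
$$T_d(X;i,w)=\{z\in X^{\ot d}\mid\delta(z)=z\ot g^i,\ tz=\zeta^wz\}.$$
This space has dimension $X^d[i,w]$. Let $\beta_X(x)=x_0\beta(x_1)$ and $\psi=t^{r-i}\beta_X\varphi$, and define
$$\rho_X(x^1\ot x^2\ot\cdots\ot x^d)=x^2\ot\cdots\ot x^d\ot\psi(x^1).$$
This operator preserves $T_d(X;i,w)$. Indeed, it commutes with $t$, and by (\ref{sp}) we have $\delta(\psi x)=\psi(x_0)\ot g^{-i}S^2(x_1)g^i$. If $z=\sum x\ot y$ lies in $T_d(X;i,w)$, where $y\in X^{\ot(d-1)}$, then $\sum x_0\ot y\ot x_1=\sum x\ot y_0\ot g^iS^{-1}(y_1)$. Therefore
$$\delta(\rho_Xz)=\sum y_0\ot\psi(x)\ot y_1S(y_2)g^i=\rho_Xz\ot g^i.$$
On $T_d(X;i,w)$ we have
\begin{equation}\label{power}
\rho_X^d=\psi^{\ot d}=\zeta^{(r-i)w+si}\,\varphi^{\ot d}.
\end{equation}

For a prime $\ell\nmid N$, let $\nu_\ell(X;i,w)\in\Z[e^{2\pi\sqrt{-1}/\ell^2}]$ be the trace on $T_\ell(X;i,w)$ of the $\ell$-part of the finite order operator $\rho_X$. It is additive in $X$, since the mixed summands of $(X\oplus Y)^{\ot\ell}$ are permuted without fixed points. It does not change when $\varphi$ is multiplied by an $N$-th root of unity. Hence $\nu_\ell(\,\cdot\,;i,w)$ is a linear function on $K'$, and we extend it by scalars.

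\begin{Lemma}\label{root}
Let $\ell\nmid N$ be a prime and $\eta\in K'\ot\Z_\ell$ an idempotent. Then $\nu_\ell(\eta;i,w)=\eta[i,w]$. If $\ell=p$, then $\eta[i,w]=0$ unless $(i-r)(w-s)=rs$.
\end{Lemma}

\begin{proof}
Choose a finitely generated subfield $L\subset k$ containing the $p\ell^2N$-th roots of unity, over which $H$, $g$, $\beta$ and the finitely many indecomposable enhanced objects are defined. There is a $j_0$ such that, for $j\ge j_0$, every root of unity of order divisible by $\ell^{j+1}$ has degree over $L$ divisible by $\ell^{j-j_0}$.

Given $j\ge j_0$, choose an enhanced object $X$ whose class is congruent to $\eta$ modulo $\ell^j$. The class of $Y=X^{\ot\ell^j}$ is also congruent to $\eta$ modulo $\ell^j$. On the space $T=T_\ell(Y;i,w)=T_{\ell^{j+1}}(X;i,w)$ we have $\rho_Y=\rho_X^{\ell^j}$.

Let $\xi\ne1$ be an eigenvalue of the $\ell$-part of $\rho_Y$. By (\ref{power}), $\xi\in L$. The corresponding eigenspace is defined over $L$ and is stable under $\rho_X$, and each eigenvalue of $\rho_X$ on it has order divisible by $\ell^{j+1}$. So its dimension is divisible by $\ell^{j-j_0}$. Hence
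$$\nu_\ell(\eta;i,w)\equiv\nu_\ell(Y;i,w)\equiv\dim T=Y^\ell[i,w]\equiv\eta[i,w]\pmod{\ell^{j-j_0}}.$$
Letting $j$ tend to infinity proves the first statement.

If $\ell=p$ and $(i-r)(w-s)\ne rs$, then $(r-i)w+si\ne0$. By (\ref{power}), $1$ is then not an eigenvalue of the $p$-part of $\rho_Y$. Thus $\dim T\equiv0\pmod{p^{j-j_0}}$ for all $j$, and $\eta[i,w]=0$.
\end{proof}

It is convenient to move the origin to $(r,s)$. Put $c(u,v)=\varepsilon[u+r,v+s]\in\Z_p$ and
$$A(j)=\sum_{u,v}c(u,v)\zeta^{jv}=\zeta^{-js}F(\chi_{j,0}),\qquad
B(l)=\sum_{u,v}c(u,v)\zeta^{lu}=\zeta^{-lr}F(\chi_{0,l}).$$
Then $A(0)=B(0)=1/m$. By Lemma \ref{chars}(2), the numbers $A(j)$ lie in $\Q(\zeta)$, and the automorphism $\zeta\mapsto\zeta^e$ takes $A(j)$ to $A(ej)$.

\begin{Lemma}\label{arith}
\begin{enumerate}
\item $c(u,v)=0$ unless $uv=rs$.
\item The numbers $p^2c(u,0)/A(-u)$ and $p^2c(0,v)/B(-v)$ are algebraic integers, and $c(u,0)$ is rational.
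\item For $j,j'\ne0$, the ratio $A(j')/A(j)$ is an algebraic integer.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is contained in Lemma \ref{root}.

To prove (2), let $X$ be enhanced and let $X'=E_{i',w'}\ot X$, with the same underlying space and the same $\varphi$. Using the operator $t$ of $X$, put $J=t^{i'}\ot t^{2i'}\ot\cdots\ot t^{pi'}$. Since $g^p=1$, this is an isomorphism $X'^{\ot p}\to X^{\ot p}$ in $\D$. The operator $\psi$ of $X'$ is $\zeta^{w'(r-i)+si'}$ times that of $X$, and so
$$J\rho_{X'}J^{-1}=\zeta^{w'(r-i)+si'}\,(t^{-i'})^{\ot p}\rho_X.$$
Consequently $\nu_p(EX;i,w)=\chi(E)\,\nu_p(X;i,w)$ for all $E\in\Gamma$, where $\chi=\chi_{r-i,\,s-w}$. For this $\chi$, Lemma \ref{root} gives $\nu_p(e_\chi\varepsilon;i,w)=\varepsilon[i,w]$, that is,
$$\nu_p(P_\chi;i,w)=p^2\varepsilon[i,w]/F(\chi).$$
The left hand side is an algebraic integer by Lemma \ref{chars}(1). Taking $w=s$, and then $i=r$, gives the two integrality statements. When $w=s$, Lemma \ref{chars}(2) also shows that $\varepsilon[i,s]$ lies in the $p^2$-th cyclotomic field. As $p$ is totally ramified in this field and $\varepsilon[i,s]\in\Z_p$, the number $\varepsilon[i,s]$ is rational.

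To prove (3), consider the idempotent $\eta=\sum_{j\ne0}e_{\chi_{j,0}}\varepsilon$. By Lemma \ref{chars}(2) it lies in $K'\ot\Q$. By Dirichlet's theorem there is a prime $\ell\nmid pN$ with $\ell\equiv j/j'\pmod p$ and $\eta\in K'\ot\Z_\ell$. Tensoring $X$ with $E_{0,d}$ shifts the $t$-weights on $X^{\ot\ell}$ by $\ell d$ and multiplies $\rho_X$ by a $p$-th root of unity. Hence $\nu_\ell(E_{0,d}X;0,0)=\nu_\ell(X;0,-\ell d)$. Since $e_{\chi_{j,0}}\varepsilon=p^{-1}\sum_d\zeta^{-jd}E_{0,d}\,\eta$, Lemma \ref{root} yields
$$\nu_\ell(e_{\chi_{j,0}}\varepsilon;0,0)=\frac1p\sum_d\zeta^{-jd}\,\eta[0,-\ell d]=(e_{\chi_{j',0}}\varepsilon)[0,0].$$
Thus $F(\chi_{j',0})/F(\chi_{j,0})=\nu_\ell(P_{\chi_{j,0}};0,0)$ is an algebraic integer.
\end{proof}

We can now prove the two main results.

\begin{Theorem}\label{burnside}
Let $H$ be a Hopf algebra over $k$ of dimension $pm$, where $p$ is an odd prime not dividing $m$. Let $g\in G(H)$ have order $p$. Assume that the characters of $H$-modules separate the powers of $g$, or more generally that $(*)$ holds. Then either $g$ is central in $H$, or $H^*$ has a central grouplike element $\gamma$ of order $p$ with $\gamma(g)\ne1$.
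\end{Theorem}

\begin{proof}
Put $a_j=1/mA(j)$ and $b_l=1/mB(l)$. All conjugates of these numbers have absolute value at most $1$. By Lemma \ref{chars} it is enough to show that $|a_1|=1$ or $|b_1|=1$.

Suppose first that $rs\ne0$. By Lemma \ref{arith}(1), $\sum_{j\in\F_p}A(j)=p\sum_uc(u,0)=0$. Hence
$$a_1=A(0)/A(1)=-\sum_{j\ne0}A(j)/A(1)$$
is an algebraic integer by Lemma \ref{arith}(3). It is non-zero and its conjugates have absolute value at most $1$, so $|a_1|=1$.

Suppose now that $rs=0$. Then $c$ is supported on the two axes, and therefore
\begin{equation}\label{axes}
A(j)-\frac1m=\sum_{v\ne0}c(0,v)(\zeta^{jv}-1),\qquad
B(l)-\frac1m=\sum_{u\ne0}c(u,0)(\zeta^{lu}-1).
\end{equation}
For $v\ne0$ the number $c(0,v)=p^{-1}\sum_jA(j)\zeta^{-jv}$ is rational, and so is $c(u,0)$ by Lemma \ref{arith}(2). In particular the $B(l)$ with $l\ne0$ are Galois conjugate elements of $\Q(\zeta)$. Conjugating Lemma \ref{arith}(2), we see that $c(u,0)/A(j)$ and $c(0,v)/B(l)$ lie in $\Z[\zeta][1/p]$ for all non-zero $u,v,j,l$. It follows from (\ref{axes}) that
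\begin{equation}\label{prod}
(1-a_j)(1-b_1)=\frac{A(j)-1/m}{B(1)}\cdot\frac{B(1)-1/m}{A(j)}\in\Z[\zeta][1/p].
\end{equation}

By Lemma \ref{chars}(2), $a_j=\zeta^{js}\Tr(t^j|\Omega)/\dim\Omega$. So the average of $a_j$ over $j\in\F_p$ is the proportion of $\Omega$ on which $t=\zeta^{-s}$. Hence
$$\kappa=\frac1p\sum_{j\ne0}(1-a_j)$$
is a rational number with $0\le\kappa\le1$. Moreover $a_j\equiv b_1\equiv1\pmod\pi$ in $\Z_p[\zeta]$, so $\kappa$ is $p$-integral. The number $\kappa(1-b_1)$ is therefore divisible by $\pi$ in $\Z_p[\zeta]$, and by (\ref{prod}) it is integral at all other primes. Thus
$$1-\kappa(1-b_1)=(1-\kappa)+\kappa b_1$$
is a non-zero algebraic integer. Its conjugates have absolute value at most $1$, so its absolute value is $1$. If $\kappa>0$ this forces $|b_1|=1$. If $\kappa=0$ then all the $a_j$ equal $1$.
\end{proof}

In the second case of the theorem, $\gamma$ defines a $C_p$-grading of $H$. Its trivial component is a normal Hopf subalgebra of dimension $m$ complementary to $k\langle g\rangle$, as in Burnside's theorem. In the first case $H^*$ has a normal Hopf subalgebra of dimension $m$.

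\begin{Theorem}\label{main}
Let $H$ be a finite-dimensional Hopf algebra over $k$.
\begin{enumerate}
\item Let $p$ be an odd prime dividing the order of $S^2$, and assume $p^2\nmid\dim H$. Then there is a simple $H$-module or $H$-comodule $V$, of dimension prime to $p$, with $V^{**}\not\cong V$.
\item If $\dim H$ is square-free and $V^{**}\cong V$ for all simple $H$-modules and $H$-comodules $V$, then $H$ is semisimple.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Since $\sigma_p\ne\mathrm{id}$, formula (\ref{sp}) shows that $b$ is not central in $H$ or $\beta$ is not central in $H^*$. Passing to $H^*$ if necessary, we may assume that $b$ is not central. Then $g=b$ has order $p$, and $p$ divides $\dim H$ exactly once.

A non-zero left integral $\lambda\in H^*$ satisfies $\gamma\lambda=\lambda$ and $\lambda\gamma=\gamma(a)^{\pm1}\lambda$ for all $\gamma\in G(H^*)$. So every central $\gamma$ has $\gamma(a)=1$, and hence $\gamma(g)=1$. Both conclusions of Theorem \ref{burnside} therefore fail, and $g$ does not satisfy $(*)$.

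Let $V$ be a simple comodule of dimension prime to $p$ with $g^iV\cong Vg^j$ and $i\ne j$. Then $gV\not\cong Vg$, since otherwise $g^{i-j}V\cong V$, contrary to Lemma \ref{star}. Conjugation by $\beta$ does not change the isomorphism class of a comodule, so the twist of $V$ by $\sigma_p$ is isomorphic to $gVg^{-1}$, and not to $V$. As $\sigma_p$ is a power of $S^2$, we get $V^{**}\not\cong V$.

(2) By (1), the order of $\sigma$ is a power of $2$. Assume that $H$ is not semisimple. By Theorem \ref{known}(4), $S^4\ne\mathrm{id}$, so $a$ or $\alpha$ has even order. Passing to $H^*$ if necessary, we may choose $h\in G(H)$ of order $2$. The module $P=H(1+h)$ is projective of dimension $\frac12\dim H$, and $\sigma$ restricts to an isomorphism $P\to P^{**}$. The trace of this map is $0$, for otherwise the trivial module would be a direct summand of the projective module $P\ot P^*$. A vanishing sum of roots of unity of $2$-power order has an even number of terms. Hence $4$ divides $\dim H$, a contradiction.
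\end{proof}

\begin{Corollary}
Let $H$ have square-free dimension. If the coradical of $H$ or of $H^*$ is a Hopf subalgebra, then $H$ is semisimple.
\end{Corollary}

\begin{proof}
We may assume that the coradical $H_0$ of $H$ is a Hopf subalgebra. The graded Hopf algebra $\mathrm{gr}\,H$ associated with the coradical filtration has the same dimension as $H$. Its simple modules and comodules are those of its degree zero part $H_0$, on which $S^2=\mathrm{id}$. By Theorem \ref{main}, $\mathrm{gr}\,H$ is semisimple, so $H=H_0$.
\end{proof}

Our last consequence should be compared with the triviality theorems of Sommerh\"auser \cite{s}, which allow any finite abelian group but assume commutativity and semisimplicity.

\begin{Corollary}
Let $p$ be an odd prime, and let $Q$ be a Hopf algebra in the category of Yetter--Drinfeld modules over $kC_p$, of finite dimension prime to $p$. Then the action or the coaction of $C_p$ on $Q$ is trivial. In particular $Q$ is an ordinary Hopf algebra.
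\end{Corollary}

\begin{proof}
Let $H=Q\#kC_p$ and let $g$ generate $C_p$. The projection $H\to kC_p$ gives $\theta\in G(H^*)$ of order $p$ with $\theta(g)=\zeta$, so Theorem \ref{burnside} applies. If $g$ is central, the action is trivial. Otherwise $H^*$ has a central grouplike element $\gamma$ of order $p$. Since $p^2\nmid|G(H^*)|$, the element $\theta$ is a power of $\gamma$. So $\theta$ is central, and the coaction is trivial.
\end{proof}

\end{document}
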